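# A short proof of the existence of compactly supported Hölder continuous Boussinesq flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao and Zhang constructed nonzero Hölder continuous weak solutions of the inviscid planar Boussinesq equations with compact support in space and time. We give a short, self-contained proof of their theorem with the same exponents. It rests on one explicit perturbation lemma and uses only elementary calculus. It needs no mollification, integral operator or parametrix expansion, and it never estimates more than one derivative of an approximate solution. The solution obtained has nonzero temperature and smooth pressure.

## 1. Introduction

We consider continuous distributional solutions, on $\mathbb R\times\mathbb R^2$, of

$$
\partial_t v+\operatorname{div}(v\otimes v)+\nabla p=\theta e_2,\qquad \operatorname{div}v=0,\qquad \partial_t\theta+\operatorname{div}(\theta v)=0. \tag{1}
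$$

Write $z=(t,x)$, $B_r=\{|z|<r\}$ and $Q_r=\{|t|<r,\ |x|<r\}$.

**Theorem 1.** *For every $r>0$ there is a solution $(v,p,\theta)$ of (1), supported in $\overline{B_r}\subset Q_{2r}$, such that $v(0)\ne0$, $\theta(0)\neq0$, and*

$$
v\in C^\alpha_{t,x}\ \text{ for all }0<\alpha<\tfrac1{28},\qquad \theta\in C^\beta_{t,x}\ \text{ for all }0<\beta<\tfrac1{25},\qquad p\in C^\infty_{t,x}.
$$

### Previous results

Tao and Zhang [11, Theorem 1.1] proved that for every $r>0$ and $\varepsilon\in(0,\frac1{28})$ there is a solution in $C_c(Q_{2r})$ with

$$
v\ne0,\qquad v\in C_{t,x}^{1/28-\varepsilon},\qquad \theta\in C_{t,x}^{1/25-\varepsilon},\qquad p\in C_{t,x}^{1-\varepsilon}.
$$

They also remark that one can arrange $\theta\neq0$. Theorem 1 contains both statements. To my knowledge, theirs is the only previous proof.

For the Euler equations, compactly supported weak solutions go back to Scheffer [10], and bounded ones to De Lellis and Székelyhidi [1]. Isett and Oh [4] constructed compactly supported $C^{1/5-\varepsilon}$ Euler flows in three dimensions.

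For the periodic Boussinesq system, nonconservative solutions with any Hölder exponent below $1/3$ were obtained by Miao, Nie and Ye [8] on $\mathbb T^3$. Koley [6] treated $\mathbb T^2$, using the Newton–Nash iteration of Giri and Radu [3]. These more elaborate constructions have better exponents, but their solutions are periodic, and they do not contain the theorem of [11].

### What is new

The contribution is the proof. The exponents for $v$ and $\theta$ are those of [11]. The smoothness of $p$, and the fact that one solution serves for all $\varepsilon$, are by-products. Three changes remove most of the work in [11].

1. **Every coefficient of the perturbation is frozen.** On each small cube, both the amplitude and the transporting velocity are constant. Derivatives of the perturbation therefore fall only on a fixed cutoff and a sine. This removes the mollification and all higher-order estimates on the amplitudes.

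2. **No divergence equation has to be solved.** The waves are chosen so that the transport, buoyancy and interaction errors together are *exactly* $\partial_n^2F$, for a fixed direction $n$ and an explicit small field $F$. By the one-line identity (4) below, this is the divergence of a small symmetric matrix with no larger support. The identity replaces both inverse divergence operators of [11]. Those use expansions of order about $1/\varepsilon$, moment conditions, the Bogovskii operator and the integral operator of [4].

3. **One lemma does everything.** Treating $(v,\theta)$ as one vector merges the two stress errors into one matrix. The same lemma starts the iteration from zero and makes the limit nonzero, so no separate initial approximate solution is constructed.

The outer scheme is not new. Removing rank-one errors one at a time is due to Nash [9]. The iteration on a stress error, with phases moved by locally constant velocities, comes from [2]. Overlapping parallel waves of different frequencies come from Isett and Vicol [5], and localizing waves through potentials appears in [1, 4]. From [11] we keep the three steps per stage, the last of which leaves $\theta$ unchanged, and the power $3/2$ relating successive amplitudes. Viewing a transported scalar as a third velocity component is the classical device of two-and-a-half-dimensional flows [7].

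No result from these papers is used below.

## 2. Notation and an identity

All fields are functions of $z=(t,x_1,x_2)$. From now on, vectors lie in $\mathbb R^3$, matrices are $3\times3$, and $\partial_3=0$. Thus

$$
\nabla=(\partial_1,\partial_2,0),\qquad \partial_a=a\cdot\nabla,\qquad \operatorname{div}F=\nabla\cdot F,\qquad(\operatorname{div}S)_i=\sum_j\partial_jS_{ij}.
$$

We identify $x$ with $(x_1,x_2,0)$, and call a vector *horizontal* if its third component is zero. The symbol $D$ denotes the full space-time derivative, and $\|\cdot\|$ the supremum norm. We write $a\odot b=a\otimes b+b\otimes a$.

For $u=(v_1,v_2,\theta)$, system (1) reads

$$
\mathcal B(u)+\nabla p=0,\quad \operatorname{div}u=0,\qquad\text{where}\quad \mathcal B(u)=\partial_tu+\operatorname{div}(u\otimes u)-(u\cdot e_3)e_2. \tag{2}
$$

For constant vectors $a,b$, a function $f$ and a vector field $F$,

$$
\operatorname{div}(f\,a\otimes b)=a\,\partial_bf,\qquad \operatorname{div}(a\odot F)=\partial_aF+a\operatorname{div}F. \tag{3}
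$$

In particular $\operatorname{div}(f\,e_3\otimes e_3)=0$. It also follows from (3) that, for every constant vector $n$,

$$
\partial_n^2F=\operatorname{div}\big(n\odot\partial_nF-(\operatorname{div}F)\,n\otimes n\big). \tag{4}
$$

## 3. The perturbation lemma

The lemma adds a prescribed stress $A\otimes A$ of size $\delta^2$, up to an error of size $\delta^3$.

**Lemma 2.** *There is an absolute constant $K$ with the following property. Let $0<\delta\le1\le L$, let $n$ be a horizontal unit vector, and let $u,A$ be smooth compactly supported vector fields with*

$$
A\cdot n=0,\qquad \|u\|\le1,\qquad\|A\|\le\delta,\qquad \|Du\|\le L,\qquad\|DA\|\le L .
$$

*Then there are a smooth divergence-free vector field $w$ and a smooth symmetric matrix field $E$, both supported within distance $2\delta^2$ of $\operatorname{supp}A$, such that*

$$
\mathcal B(u+w)=\mathcal B(u)+\operatorname{div}(A\otimes A+E), \tag{5}
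$$

$$
\|w\|\le K\delta,\quad \|D(u+w)\|\le K\delta^{-3}L,\quad \|E\|\le K\delta^3,\quad\|DE\|\le K\delta^{-1}L. \tag{6}
$$

*Moreover $w(0)=\sqrt2A(0)$, and if $A$ is everywhere horizontal then so is $w$.*

**Proof.** *Step 0: rescaling.* Put $\lambda=L\delta^{-4}$, and replace every field $f(z)$ by $f(z/\lambda)$. In the new variables,

$$
\|Du\|\le\delta^4,\qquad\|DA\|\le\delta^4,
$$

and (5) keeps its form, except that the last term of $\mathcal B$ is multiplied by $\gamma=1/\lambda\le\delta^4$.

We work in these variables. It suffices to construct $w$ and $E$, supported within distance $2\delta^{-2}$ of $\operatorname{supp}A$, with (6) replaced by

$$
\|w\|_{C^1}\le C\delta,\qquad \|E\|_{C^1}\le C\delta^3 \tag{7}
$$

for an absolute constant $C$. Indeed, scaling back multiplies first derivatives by $\lambda$ and divides distances by $\lambda$.

We write $f=O(s)$ if $\|D^jf\|\le C_js$ for every $j\geq0$, with absolute constants $C_j$. Such bounds may be differentiated and multiplied.

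*Step 1: the waves.* Fix a nonnegative $\chi\in C_c^\infty((-1,1)^3)$ with $\sum_{l\in\mathbb Z^3}\chi(z-l)^2=1$. It is obtained by normalizing a bump function that is positive on $[-\frac12,\frac12]^3$. For $l\in\mathbb Z^3$ set

$$
\chi_l(z)=\chi(\delta^2z-l),\qquad U_l=u(\delta^{-2}l),\qquad a_l=A(\delta^{-2}l).
$$

The vectors $U_l$ and $a_l$ are constants. We have $\chi_l=O(1)$, $D\chi_l=O(\delta^2)$, and

$$
|u-U_l|\le2\delta^2,\qquad|A-a_l|\le2\delta^2\qquad\text{on }\operatorname{supp}\chi_l. \tag{8}
$$

Number the eight classes of $\mathbb Z^3$ modulo $2$, and let $m_l\in\{1,\dots,8\}$ be the number of the class of $l$. If $k\ne l$ and $m_k=m_l$, then $\chi_k$ and $\chi_l$ have disjoint supports. So each point lies in at most eight supports, and the sums below may be estimated term by term.

Define the phases and transport operators

$$
\phi_l=m_l\,n\cdot(x-tU_l),\qquad X_l=\partial_t+\partial_{U_l}.
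$$

Each $\phi_l$ is affine with $|D\phi_l|\le16$, so its sine and cosine are $O(1)$. Since $n$ is a horizontal unit vector and $a_k\cdot n=0$,

$$
\partial_n\phi_l=m_l,\qquad X_l\phi_l=0,\qquad\partial_{a_k}\phi_l=0\qquad\text{for all }k,l. \tag{9}
$$

Now set

$$
W_l=-\frac{\sqrt2}{m_l^3}\,(a_l\,\partial_n-n\,\partial_{a_l})(\chi_l\sin\phi_l),\qquad w_l=\partial_n^2W_l,\qquad w=\sum_lw_l .
$$

These fields are divergence free, because $\partial_{a_l}\partial_n=\partial_n\partial_{a_l}$. Every derivative that falls on $\chi_l$ gains a factor $\delta^2$. Hence (9) gives

$$
W_l=O(\delta),\qquad X_lW_l=O(\delta^3),\qquad w_l=\sqrt2\,a_l\chi_l\cos\phi_l+O(\delta^3). \tag{10}
$$

In particular $w=O(\delta)$. If $A$ is horizontal, so is $w$. Near the origin, $\chi_0=1$ and all other $\chi_l$ vanish, so $w(0)=\sqrt2A(0)$.

*Step 2: the quadratic term.* By (10),

$$
w\otimes w=\sum_{k,l}\chi_k\chi_l\big(\cos(\phi_k+\phi_l)+\cos(\phi_k-\phi_l)\big)\,a_k\otimes a_l+O(\delta^4).
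$$

Define the symmetric matrix field

$$
H=-\sum_{\pm}\ \sum_{k,l:\ m_k\pm m_l\ne0}\frac{\chi_k\chi_l\cos(\phi_k\pm\phi_l)}{(m_k\pm m_l)^2}\,a_k\otimes a_l .
$$

The omitted terms are those with the minus sign and $m_k=m_l$. For these, $\chi_k\chi_l=0$ unless $k=l$. In $\partial_n^2H$, the terms in which a cutoff is differentiated are $O(\delta^4)$. Therefore

$$
w\otimes w=\sum_l\chi_l^2\,a_l\otimes a_l+\partial_n^2H+R,\qquad R=O(\delta^4), \tag{11}
$$

where $R$ is symmetric. By (3), the divergence acts on the $(k,l)$ term of $H$ through $\partial_{a_l}$. By (9), this derivative annihilates all phases and so falls only on the cutoffs. Thus

$$
\operatorname{div}H=O(\delta^4). \tag{12}
$$

*Step 3: the error.* Since $\operatorname{div}w_l=0$, (3) gives $\operatorname{div}(U_l\odot w_l)=\partial_{U_l}w_l$. Consequently

$$
\mathcal B(u+w)-\mathcal B(u)=\sum_l\big(X_lw_l-\gamma(w_l\cdot e_3)e_2\big)+\operatorname{div}\Big(w\otimes w+\sum_l(u-U_l)\odot w_l\Big).
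$$

Insert $w_l=\partial_n^2W_l$ and (11), and use $\sum_l\chi_l^2=1$. Because $X_l$ has constant coefficients, the right side equals

$$
\partial_n^2F+\operatorname{div}(A\otimes A+R+S),
$$

where

$$
F=\operatorname{div}H+\sum_l\big(X_lW_l-\gamma(W_l\cdot e_3)e_2\big),
$$

$$
S=\sum_l\Big((u-U_l)\odot w_l+\tfrac12\chi_l^2\,(a_l-A)\odot(a_l+A)\Big).
$$

By (4), equation (5) holds with the symmetric matrix field

$$
E=n\odot\partial_nF-(\operatorname{div}F)\,n\otimes n+R+S .
$$

We have $R=O(\delta^4)$, and $F=O(\delta^3)$ by (10), (12) and $\gamma\le\delta^4$. On $\operatorname{supp}\chi_l$, the factors $u-U_l$ and $a_l-A$ have $C^1$ norm at most $3\delta^2$, by (8) and Step 0. The factors $w_l$ and $\chi_l^2(a_l+A)$ have $C^1$ norm at most $C\delta$. So $\|S\|_{C^1}\le C\delta^3$, and (7) follows.

Finally, $a_l=0$ unless $\delta^{-2}l\in\operatorname{supp}A$, and $\operatorname{supp}\chi_l$ lies within distance $2\delta^{-2}$ of $\delta^{-2}l$. Hence $w$ and $E$ are supported within distance $2\delta^{-2}$ of $\operatorname{supp}A$. ∎

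## 4. Splitting a matrix into three squares

For a symmetric matrix $G$ near the identity $I$, put $s_\pm=\sqrt{(G_{22}\pm2G_{12})/8}$ and

$$
\Gamma_1(G)=\Big(s_+,\ 2s_+,\ \frac{2G_{13}+G_{23}}{4s_+}\Big),\qquad
\Gamma_2(G)=\Big(s_-,\ -2s_-,\ \frac{2G_{13}-G_{23}}{4s_-}\Big),
$$

$$
\Gamma_3(G)=\Big(\sqrt{G_{11}-G_{22}/4},\ 0,\ 0\Big).
$$

Comparing the entries $11$, $12$, $22$, $13$ and $23$ shows that

$$
\sum_{i=1}^3\Gamma_i(G)\otimes\Gamma_i(G)-G\ \in\ \mathbb R\,e_3\otimes e_3. \tag{13}
$$

The vectors $\Gamma_1,\Gamma_2,\Gamma_3$ are orthogonal to the fixed horizontal vectors $(2,-1,0)$, $(2,1,0)$, $(0,1,0)$ respectively, and $\Gamma_3$ is horizontal. At $G=I$ their squared lengths are $\frac58,\frac58,\frac34$. We can therefore fix a small $\eta\in(0,1)$ such that the $\Gamma_i$ are smooth on a neighborhood of $\{|G-I|\le\eta\}$ and satisfy

$$
|\Gamma_i(G)|\le1,\qquad|\Gamma_i'(G)|\le\frac1{2\eta}\qquad\text{for }|G-I|\le\eta. \tag{14}
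$$

## 5. Proof of Theorem 1

### Parameters

Enlarge the constant in Lemma 2 so that $K\ge3/\eta$. Let $r_q=(1-2^{-q-1})r$ for $q\ge0$. Choose smooth cutoffs $0\le\zeta_q\le1$, equal to $1$ on $B_{r_q}$ and supported in $B_{r_q+2^{-q-3}r}$, with $\|D^j\zeta_q\|\le C_{j,r}2^{jq}$. Set

$$
\delta_0=\min\Big\{\frac1{36K^4},\ \frac r8,\ \frac1{2C_{1,r}}\Big\},\qquad\delta_{q+1}=K\delta_q^{3/2},\qquad L_q=K^{21q}\delta_q^{-18}.
$$

Then $L_q\geq1$ and $L_{q+1}=(K\delta_q^{-3})^3L_q$. By induction $\delta_{q+1}\le\delta_q/(6K)$, and hence

$$
3K\sum_{q\ge1}\delta_q\le\delta_0,\qquad 3K\sum_{q\ge0}\delta_q\le1,\qquad2\delta_q^2\le2^{-q-3}r,\qquad\delta_q\|D\zeta_q\|\le\tfrac12. \tag{15}
$$

Also $K^2\delta_q=(K^2\delta_0)^{(3/2)^q}$ with $K^2\delta_0<1$, so

$$
\sum_qM^q\delta_q^\sigma<\infty\qquad\text{for all }M,\sigma>0. \tag{16}
$$

### The iteration

Starting from $u_0=0$, $p_0=0$, $E_0=0$, we construct smooth $u_q,p_q,E_q$, supported in $B_{r_q}$ and with $E_q$ symmetric, such that

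$$
\mathcal B(u_q)+\nabla p_q=\operatorname{div}E_q,\qquad\operatorname{div}u_q=0, \tag{17}
$$

$$
\|u_q\|\le3K\sum_{j<q}\delta_j,\qquad\|Du_q\|\le L_q,\qquad\|E_q\|\le\eta\delta_q^2,\qquad\|DE_q\|\le\eta\delta_qL_q. \tag{18}
$$

Suppose these hold for $q$. Abbreviate $\delta=\delta_q$, $L=L_q$ and $\Lambda=K\delta^{-3}$. Define amplitudes $A_1,A_2,A_3$ by

$$
A_i=\delta\,\zeta_0\,e_{4-i}\quad\text{if }q=0,\qquad\qquad A_i=\delta\,\zeta_q\,\Gamma_i(I-\delta^{-2}E_q)\quad\text{if }q\ge1.
$$

In both cases each $A_i$ is orthogonal to a fixed horizontal unit vector, and $A_3$ is horizontal. By (14), (15) and (18),

$$
\|A_i\|\le\delta,\qquad\|DA_i\|\le\tfrac12+\tfrac12L\le L.
$$

Moreover,

$$
\operatorname{div}\sum_{i=1}^3A_i\otimes A_i=\nabla(\delta^2\zeta_q^2)-\operatorname{div}E_q. \tag{19}
$$

For $q=0$ this is immediate. For $q\ge1$ it follows from (13), since $\zeta_q^2E_q=E_q$ and the $33$ entry does not contribute to the divergence.

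Apply Lemma 2 three times, and call the outputs $w^{(i)},E^{(i)}$ for $i=1,2,3$. The $i$-th application uses the field $u_q+\sum_{j<i}w^{(j)}$, the amplitude $A_i$, and $\Lambda^{i-1}L$ in place of $L$. Its hypotheses hold: the field is bounded by $3K\sum_{j\le q}\delta_j\le1$, and by (6) each application multiplies the bound on its derivative by $\Lambda$. Put

$$
u_{q+1}=u_q+\sum_{i=1}^3w^{(i)},\qquad p_{q+1}=p_q-\delta^2\zeta_q^2,\qquad E_{q+1}=\sum_{i=1}^3E^{(i)}.
$$

Adding the three identities (5) and using (19) gives (17) for $q+1$. By (15), the supports lie in $B_{r_{q+1}}$. By (6) and $K\ge3/\eta$,

$$
\|u_{q+1}-u_q\|\le3K\delta,\qquad\|Du_{q+1}\|\le\Lambda^3L=L_{q+1},
$$

$$
\|E_{q+1}\|\le3K\delta^3\le\eta\delta_{q+1}^2,\qquad\|DE_{q+1}\|\le3K\delta^{-1}\Lambda^2L=3\delta^2L_{q+1}\le\eta\delta_{q+1}L_{q+1}.
$$

This proves (18) for $q+1$ and completes the induction.

### The limit

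The fields $u_q$ converge uniformly to a field $u=(v,\theta)$, and $E_q\to0$ uniformly. By (16), the pressures $p_q$ converge in every $C^j$ to the smooth function

$$
p=-\sum_{q\geq0}\delta_q^2\zeta_q^2 .
$$

Passing to the limit in (17) gives (2), and hence (1), in the sense of distributions. The supports lie in $\overline{B_r}$.

By Lemma 2, $u_1(0)=\sqrt2\,\delta_0\,(1,1,1)$. By (15), $\|u-u_1\|\le\delta_0$. So all three components of $u(0)$ are positive. In particular $v(0)\ne0$ and $\theta(0)\ne0$.

### Hölder regularity

Let $\theta_q=u_q\cdot e_3$. In each stage $w^{(3)}$ is horizontal, so $\theta_{q+1}$ is the third component of $u_q+w^{(1)}+w^{(2)}$. The derivative of this field is bounded by $(K\delta_q^{-3})^2L_q$. Therefore

$$
\|D(u_{q+1}-u_q)\|\le2K^{21q+3}\delta_q^{-27},\qquad\|D(\theta_{q+1}-\theta_q)\|\le2K^{21q+2}\delta_q^{-24}.
$$

Both increments have supremum norm at most $3K\delta_q$. For $0<\alpha,\beta<1$, the elementary inequality $[f]_{C^\alpha}\le(2\|f\|)^{1-\alpha}\|Df\|^\alpha$ now gives

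$$
[u_{q+1}-u_q]_{C^\alpha_{t,x}}\le CK^{21q}\delta_q^{\,1-28\alpha},\qquad[\theta_{q+1}-\theta_q]_{C^\beta_{t,x}}\le CK^{21q}\delta_q^{\,1-25\beta},
$$

with $C$ independent of $q$. By (16), these bounds are summable when $\alpha<\frac1{28}$ and $\beta<\frac1{25}$ respectively. Hence $v\in C^\alpha_{t,x}$ and $\theta\in C^\beta_{t,x}$ for all such exponents. This proves Theorem 1. ∎
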